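\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[unicode]{hyperref}
\hypersetup{colorlinks,linkcolor=blue}

\theoremstyle{plain}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\WH}{WH}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\opp}{opp}
\newcommand{\PGL}{\mathsf{PGL}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\Rb}{\mathbb R}
\newcommand{\Zb}{\mathbb Z}
\newcommand{\Hd}{\mathbb H_\tau^d}
\newcommand{\UT}{\mathrm T^1\mathbb H_\tau^d}
\newcommand{\Fl}{\mathcal F_{1,d}}
\newcommand{\Ac}{\mathcal A}
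\newcommand{\Bc}{\mathcal B}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Oc}{\mathcal O}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Paracomplex geometric finiteness via the null cone]{Geometric finiteness in paracomplex hyperbolic spaces via the null cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wang, Yao, and Zhang characterized the irreducible projective transverse, relatively Anosov, and Anosov subgroups of $\PGL(d+1,\Rb)$ by their actions on flow spaces over paracomplex hyperbolic space. We give a short, self-contained proof of their theorem. A spacelike unit vector is a pair of rank-one nilpotent matrices, and the thick-thin decomposition follows from one inequality for the trace pairing of such matrices. No structure theory of convergence groups or of parabolic subgroups is needed.
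\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Geometric finiteness of a Kleinian group can be detected inside hyperbolic space, where the convex core is compact away from finitely many cusps, or at infinity, where every limit point is conical or bounded parabolic. The equivalence goes back to Beardon--Maskit \cite{BM}. It was extended to convergence groups by Tukia \cite{Tukia} and to Gromov hyperbolic spaces by Bowditch \cite{Bowditch}.

In higher rank, it is the description at infinity that generalizes directly. Among the transverse subgroups of Kapovich--Leeb--Porti \cite{KLP}, it singles out the relatively Anosov subgroups \cite{KL,ZZ} and, when all limit points are conical, the Anosov subgroups \cite{Labourie,GW}. Several substitutes for the convex core have been built from pairs of limit points. For Anosov groups this was done by Sambarino \cite{Sambarino}. Kim--Oh--Wang \cite{KOW} proved that transverse groups act properly on such spaces, and cocompactly exactly in the Anosov case. For relatively Anosov groups, Kim--Oh \cite{KO} obtained a thick-thin decomposition by reparameterizing the flow of a cusped space. Blayac--Canary--Zhu--Zimmer \cite{BCZZ} obtained one within the theory of geometrically finite convergence groups.

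\subsection{The characterization theorem}

Wang, Yao, and Zhang \cite{WYZ} recently placed these flow spaces in the spacelike unit tangent bundle $\UT$ of the paracomplex hyperbolic space
\[\Hd=\PGL(d+1,\Rb)/\mathsf P(\Rb^*\times\GL(d,\Rb)),\qquad d\geqslant1~.\]
The group $\Rb\times\Zb_2$ acts on $\UT$ by the geodesic flow and an involution $\opp$. They defined explicit horofunctions on $\UT$, together with good flow spaces, weak hulls $\WH(\cdot)$, and thick-thin decompositions; see Section~\ref{sec: main}. Their main result is the following.

\begin{theoremalpha}[{\cite[Theorem~A]{WYZ}}]\label{thm: main}
For a discrete, infinite, irreducible subgroup $\Gamma$ of $\PGL(d+1,\Rb)$, the following hold.
\begin{enumerate}
\item $\Gamma$ is projective transverse if and only if $\Gamma\times\Rb\times\Zb_2$ acts topologically transitively on some good flow space $U$ for $\Gamma$.
\item $\Gamma$ is relatively projective Anosov if and only if some good flow space $U$ for $\Gamma$ has a thick-thin decomposition.
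\item $\Gamma$ is projective Anosov if and only if it acts cocompactly on some good flow space $U$ for $\Gamma$.
\end{enumerate}
Any $U$ as in \textup{(1)}, \textup{(2)}, or \textup{(3)} equals $\WH(\Lambda_\Gamma)$.
\end{theoremalpha}

This paper gives a simpler proof of Theorem~\ref{thm: main}, with the same hypotheses and the same horofunctions. We do not revisit the results of \cite{WYZ} on the non-wandering set and hyperbolicity of the flow.

\subsection{The null cone}

The proof in \cite{WYZ} obtains disjoint horoballs by adapting an argument of Bowditch, and cocompactness from expansion estimates and a case analysis. It takes as input that parabolic points form finitely many orbits, are not conical, and have weakly unipotent stabilizers. The backward directions use the action on triples and a classification of the pairs of points joined by spacelike geodesics.

We replace all of this by linear algebra in the cone of rank-one nilpotent matrices. A flag $x$ corresponds to a unit vector $\hat x$ in this cone, and $\UT$ becomes the set of pairs $(\xi,\eta)$ in the cone with $\tr(\xi\eta)=1$. The main point is to start from the set
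\[E=\{x\in\Lambda_\Gamma:\norm{\gamma\hat x\gamma^{-1}}\geqslant1\text{ for all }\gamma\in\Gamma\}\]
rather than from the set of parabolic points. It contains no conical point, and the stabilizer of any of its points automatically preserves the horofunction there. One inequality, \eqref{eq: cusp}, then shows that $E$ is finite, that the horoballs at $\Gamma E$ can be chosen disjoint and locally finite, and that their complement is cocompact. In the backward directions, divergence follows from the fact that the rescaled limits of $\gamma_n$ and $\gamma_n^{-1}$ have product zero.

Several of the ideas have precedents. Describing horoballs by vectors in a light cone is the viewpoint of Epstein--Penner \cite{EP}. The pair $(\xi,\eta)$ appears in \cite[Section~5.5]{WYZ}, where it serves to compare $\UT$ with the flow of Delarue--Monclair--Sanders \cite{DMS}. The set $E$ plays the role of the ideal boundary of a Dirichlet domain in \cite{BM}; Dirichlet-type domains in flow spaces also occur in \cite{BCZZ} and \cite[Section~4.3]{WYZ}. Lemma~\ref{lem: divergent} is in the spirit of \cite[Proposition~4.10]{GW}. Its proof extends a transversality argument that is used in \cite[Section~4.4]{WYZ} to locate the limit set once divergence is known.

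\subsection{Structure of the paper}

Section~\ref{sec: groups} recalls the relevant classes of groups and describes their dynamics on the null cone. Section~\ref{sec: bundle} gives the matrix model of $\UT$, and Section~\ref{sec: main} proves Theorem~\ref{thm: main}. Section~\ref{sec: closed} checks that the endpoint set of $U$ is closed. This is used without proof in \cite[Section~4.2]{WYZ}, and a reader who regards it as part of the definition of a good flow space may skip that section.

\section{Transverse groups and the null cone}\label{sec: groups}

Throughout, $V=\Rb^{d+1}$ and $\Gamma\subset\PGL(d+1,\Rb)$ is discrete and infinite. We use the Euclidean norms on $V$ and $V^*$ and the operator norm on $\End(V)$. A sequence in $\Gamma$ is \emph{escaping} if it leaves every finite set.

\subsection{Convergence groups}\label{sec: convergence}

We only need the terminology. Let $\Gamma$ act by homeomorphisms on a metrizable space $X$. An escaping sequence $(\gamma_n)$ is \emph{collapsing}, with \emph{attracting point} $a$ and \emph{repelling point} $b$, if $\gamma_n\to a$ uniformly on compact subsets of $X\setminus\{b\}$. The attracting points form the \emph{limit set} of the action. If $X$ has at least three points, then an attracting point $a$ is not isolated, because the images of two distinct points both tend to $a$. If $X$ is also compact, then the sequence determines $a$ and $b$: a second repelling point would make the convergence uniform on $X$, which is impossible for surjections.

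For compact $X$, the action is a \emph{convergence action} if every escaping sequence has a collapsing subsequence. A point $x$ is \emph{conical} if it is the repelling point of a collapsing sequence $(\gamma_n)$ for which $(\gamma_nx)$ has a limit other than the attracting point. A point $p$ is \emph{bounded parabolic} if $\Stab_\Gamma(p)$ is infinite, acts cocompactly on $X\setminus\{p\}$, and has no infinite order element with a second fixed point.

\subsection{The null cone}

Let $\Fl$ be the space of flags $([v],[\phi])\in\mathbb P(V)\times\mathbb P(V^*)$ with $\phi(v)=0$. For $x\in\Fl$, choose unit representatives $v_x,\phi_x$ and put
\[\hat x:=v_x\otimes\phi_x\in\End(V)~.\]
This is well defined up to a sign, which will never matter. The \emph{null cone} $\Nc$ is the set of endomorphisms of rank one and trace zero. Each $\xi\in\Nc$ satisfies $\xi^2=0$ and equals $\pm\norm\xi\hat x$ for a unique flag $x=:[\xi]$. The action $g\cdot\xi:=g\xi g^{-1}$ preserves the pairing
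\[\ip\xi\eta:=\abs{\tr(\xi\eta)}~,\qquad\text{and}\qquad\ip{\hat x}{\hat y}=\abs{\phi_x(v_y)\phi_y(v_x)}\leqslant1~.\]
Two flags $x,y$ are \emph{transverse} if $\ip{\hat x}{\hat y}>0$, and a set $\Lambda\subset\Fl$ is \emph{transverse} if its points are pairwise transverse. Thus, for $[\xi],[\eta]$ in a transverse set,
\[\ip\xi\eta=0\quad\text{if and only if}\quad[\xi]=[\eta]~.\]
Call $X\subset\Fl$ \emph{spanning} if $\{v_x:x\in X\}$ spans $V$ and $\{\phi_x:x\in X\}$ spans $V^*$. When $\Gamma$ is irreducible, every non-empty $\Gamma$-invariant set is spanning, and so has at least $d+1\geqslant2$ points.

\subsection{Divergent, transverse, and Anosov subgroups}

If $(\gamma_n)$ is escaping, then $r_n:=\norm{\gamma_n}\norm{\gamma_n^{-1}}\to\infty$. After choosing linear representatives and a subsequence,
\begin{equation}\label{eq: limits}
\frac{\gamma_n}{\norm{\gamma_n}}\to S\ne0~,\qquad\frac{\gamma_n^{-1}}{\norm{\gamma_n^{-1}}}\to T\ne0~,\qquad ST=TS=0~.
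\end{equation}
The group $\Gamma$ is \emph{projective divergent} if the ratio of the two largest singular values tends to infinity along every escaping sequence. Equivalently, every such $S$, and hence every such $T$, has rank one. In that case
\[a:=(\im S,\ker T)\qquad\text{and}\qquad b:=(\im T,\ker S)\]
are the \emph{attracting flag} and \emph{repelling flag} of $(\gamma_n)$. They are the limits of the flags given by the singular value decompositions of $\gamma_n$ and $\gamma_n^{-1}$, and inverting the sequence exchanges them. The attracting flags form the \emph{limit set} $\Lambda_\Gamma$, which is non-empty, compact, and $\Gamma$-invariant. If $\Lambda_\Gamma$ is moreover transverse, $\Gamma$ is \emph{projective transverse}.

\begin{lemma}\label{lem: dynamics}
Let $\Gamma$ be projective divergent, and let $(\gamma_n)$ have attracting flag $a$ and repelling flag $b$. If $x_n\to x$ in $\Fl$ and $x$ is transverse to $b$, then $\gamma_nx_n\to a$ and $\norm{\gamma_n\cdot\hat x_n}\to\infty$.
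\end{lemma}

\begin{proof}
We have $S=\pm v_a\otimes\phi_b$ and $T=\pm v_b\otimes\phi_a$. So, up to signs, $r_n^{-1}\gamma_n\cdot\hat x_n$ converges to $S\hat xT=\pm\ip{\hat b}{\hat x}\,\hat a\ne0$.
\end{proof}

Consequently, the action on any closed, invariant, transverse set $\Lambda\supset\Lambda_\Gamma$ is a convergence action, and it is properly discontinuous on $\Lambda\setminus\Lambda_\Gamma$. If $\Lambda$ has at least three points, then the attracting and repelling points of a collapsing sequence are the attracting and repelling flags of a subsequence, so the limit set of the action is $\Lambda_\Gamma$.

\begin{definition}
A projective transverse group $\Gamma$ is \emph{projective Anosov} if every point of $\Lambda_\Gamma$ is conical for the action on $\Lambda_\Gamma$. It is \emph{relatively projective Anosov} if every point is conical or bounded parabolic.
\end{definition}

\begin{lemma}\label{lem: conical}
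Let $\Gamma$ be projective transverse with $\#\Lambda_\Gamma\geqslant2$. If $x\in\Lambda_\Gamma$ is conical, then $\inf_{\gamma\in\Gamma}\norm{\gamma\cdot\hat x}=0$.
\end{lemma}

\begin{proof}
Fix $y\in\Lambda_\Gamma\setminus\{x\}$. There is a sequence $(\gamma_n)$ with repelling flag $x$ and attracting flag $a$ such that $\gamma_nx\to c\ne a$. If $\#\Lambda_\Gamma\geqslant3$, this is the hypothesis. If $\Lambda_\Gamma=\{x,y\}$, any sequence with repelling flag $x$ will do, since eventually $\gamma_ny=a$. Now
\[\ip{\hat x}{\hat y}=\norm{\gamma_n\cdot\hat x}\,\norm{\gamma_n\cdot\hat y}\,\ip{\widehat{\gamma_nx}}{\widehat{\gamma_ny}}~.\]
The second factor tends to infinity and the third to $\ip{\hat c}{\hat a}>0$, so the first tends to $0$.
\end{proof}

\section{The spacelike unit tangent bundle}\label{sec: bundle}

Splitting paracomplex vectors along the idempotents $(1\pm\tau)/2$, as in \cite[Section~3.3]{WYZ}, turns the definition of paracomplex hyperbolic space into
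\[\Hd=\{(u,\psi)\in V\times V^*:\psi(u)=-1\}/\Rb^*~,\qquad s(u,\psi)=(su,s^{-1}\psi)~,\]
with the metric induced by the quadratic form $(u,\psi)\mapsto\psi(u)$. It is an open subset of $\mathbb P(V)\times\mathbb P(V^*)$ with boundary $\Fl$.

A spacelike unit vector $z$ at $(u,\psi)$ is represented by a pair $(u',\psi')$ with $\psi(u')=\psi'(u)=0$ and $\psi'(u')=1$. In terms of $v_\pm:=(u\pm u')/\sqrt2$ and $\phi_\pm:=-(\psi\pm\psi')/\sqrt2$, the four constraints read
\[\phi_+(v_+)=\phi_-(v_-)=0~,\qquad\phi_+(v_-)=\phi_-(v_+)=1~.\]
The curve
\[\cosh(t)(u,\psi)+\sinh(t)(u',\psi')=\tfrac1{\sqrt2}\big(e^tv_++e^{-t}v_-,\,-e^t\phi_+-e^{-t}\phi_-\big)\]
is a geodesic of the quadric orthogonal to the $\Rb^*$-orbits, so it descends to the geodesic tangent to $z$. Its endpoints are $z^\pm=([v_\pm],[\phi_\pm])$, and the geodesic flow $\varphi^t$ multiplies $(v_\pm,\phi_\pm)$ by $e^{\pm t}$. The base point of $z$ is $\pi(z)=([v_++v_-],[\phi_++\phi_-])$. By definition, the involution $\opp$ changes the signs of $\phi_+$ and $v_-$.

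\begin{proposition}\label{prop: model}
The map $z\mapsto(\xi,\eta):=(v_+\otimes\phi_+,v_-\otimes\phi_-)$ is an equivariant homeomorphism
\[\UT\cong\{(\xi,\eta)\in\Nc\times\Nc:\tr(\xi\eta)=1\}~.\]
In these coordinates, $z^+=[\xi]$, $z^-=[\eta]$, negation exchanges $\xi$ and $\eta$, and
\[\varphi^t(\xi,\eta)=(e^{2t}\xi,e^{-2t}\eta)~,\qquad\opp(\xi,\eta)=(-\xi,-\eta)~.\]
\end{proposition}

\begin{proof}
A continuous inverse is obtained by factoring $\xi=v_+\otimes\phi_+$, which is unique up to $\Rb^*$, and setting $v_-=\eta v_+$ and $\phi_-=\phi_+\circ\eta$. The formulas are immediate.
\end{proof}

From now on we write $z=(\xi,\eta)$ and
\[\norm z:=\max\{\norm\xi,\norm\eta\}~.\]
Then $\norm z\geqslant1$, because $1=\ip\xi\eta\leqslant\norm\xi\norm\eta$. The sublevel sets of $\norm\cdot$ are compact, because $\UT$ is closed in $\End(V)^2$.

The \emph{weak hull} of a transverse set $\Lambda$ is $\WH(\Lambda):=\{z:z^+,z^-\in\Lambda\}$. The map $z\mapsto(z^+,z^-)$ is a continuous open surjection from $\WH(\Lambda)$ to the space $\Lambda^{(2)}$ of distinct pairs. Its fibers $\{(s\xi,s^{-1}\eta):s\in\Rb^*\}$ are the $\Rb\times\Zb_2$-orbits. Hence, if $\Lambda$ is $\Gamma$-invariant, then $\Gamma\times\Rb\times\Zb_2$ is topologically transitive on $\WH(\Lambda)$ exactly when $\Gamma$ is topologically transitive on $\Lambda^{(2)}$.

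\section{The characterization theorem}\label{sec: main}

We first express horofunctions and good flow spaces in the above coordinates. The forward directions of Theorem~\ref{thm: main} are proved in Section~\ref{sec: forward}, and the backward directions in Section~\ref{sec: backward}.

\subsection{The horofunctions}

For $x\in\Fl$ and $z\in\UT$ with $\pi(z)=([u],[\psi])$, the \emph{horofunction} $\Bc_x(z)$ of \cite[Section~4.1]{WYZ} is defined by
\begin{align*}
e^{-2\Bc^0_x(z)}&=\frac{\abs{\psi(v_x)\phi_x(u)}}{\abs{\psi(u)}}~,&
e^{-4\Bc^1_x(z)}&=e^{-4\Bc^0_x(z)}+e^{-4\Bc^0_x(\opp z)}~,\\
e^{-4\Bc^2_x(z)}&=\frac{\ip{\hat x}{\widehat{z^+}}\ip{\hat x}{\widehat{z^-}}}{\ip{\widehat{z^+}}{\widehat{z^-}}}~,&
e^{-\Bc_x(z)}&=e^{-\Bc^1_x(z)}+e^{-\Bc^2_x(z)}~.
\end{align*}
For $\zeta\in\Nc$ and $z=(\xi,\eta)$, set
\[h(\zeta,z):=\norm\zeta\, e^{-2\Bc_{[\zeta]}(z)}\qquad\text{and}\qquad m(\zeta,z):=\max\{\ip\zeta\xi,\ip\zeta\eta\}~.\]

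\begin{lemma}\label{lem: horofunction}
With $\alpha=\tr(\zeta\xi)$, $\beta=\tr(\zeta\eta)$, and $\kappa=\kappa(\zeta,z)=\tr(\zeta\xi\eta+\zeta\eta\xi)$,
\begin{equation}\label{eq: formula}
h(\zeta,z)^{1/2}=\Big(\frac{(\alpha+\beta)^2+\kappa^2}{2}\Big)^{1/4}+\abs{\alpha\beta}^{1/4}~.
\end{equation}
In particular, $h$ is continuous, negation-invariant, and invariant under the diagonal action of $\PGL(d+1,\Rb)$. Moreover:
\begin{enumerate}
\item $m\leqslant2h$.
\item $\kappa$ is flow-invariant, and vanishes if $[\zeta]\in\{z^+,z^-\}$.
\item If $z^+=[\zeta]$, then $h(\zeta,\varphi^tz)=e^{-2t}h(\zeta,z)>0$. If $z^+$ is transverse to $[\zeta]$, then $h(\zeta,\varphi^tz)\to\infty$ as $t\to+\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
By homogeneity, assume $\zeta=\hat x$. For $u=v_++v_-$ and $\psi=\phi_++\phi_-$, we have $\psi(u)=2$ and $u\otimes\psi=\xi+\eta+\xi\eta+\eta\xi$. So $e^{-2\Bc^0_x(z)}=\abs{\alpha+\beta+\kappa}/2$. Since $\opp$ negates $\alpha,\beta$ and fixes $\kappa$, we get $e^{-4\Bc_x^1(z)}=((\alpha+\beta)^2+\kappa^2)/2$. Also $e^{-4\Bc^2_x(z)}=\abs{\alpha\beta}$. This proves \eqref{eq: formula}.

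For (1), note that $m\leqslant\abs{\alpha+\beta}+\min\{\abs\alpha,\abs\beta\}\leqslant\abs{\alpha+\beta}+\abs{\alpha\beta}^{1/2}\leqslant2h$. Part (2) follows from the formula for $\varphi^t$ and from $\xi^2=\eta^2=0$. For (3), if $z^+=[\zeta]$, then $\alpha=\kappa=0$ and $h=\abs\beta/\sqrt2>0$. If $z^+$ is transverse to $[\zeta]$, then $2h(\zeta,\varphi^tz)\geqslant e^{2t}\abs\alpha\to\infty$.
\end{proof}

\subsection{Good flow spaces}

The next two definitions are those of \cite[Section~4.2]{WYZ}.

\begin{definition}
The \emph{endpoint set} of $U\subset\UT$ is $\Lambda_U:=\{z^+,z^-:z\in U\}$. We call $U$ a \emph{good flow space} for $\Gamma$ if
\begin{itemize}
\item $U$ is non-empty, closed, and invariant under $\Gamma$, $\varphi^t$, negation, and $\opp$;
\item every pair of distinct points of $\Lambda_U$ equals $(z^+,z^-)$ for some $z\in U$;
\item $\Gamma$ acts properly discontinuously on $U$.
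\end{itemize}
\end{definition}

By Section~\ref{sec: bundle}, $\Lambda_U$ is then transverse and $U=\WH(\Lambda_U)$.

\begin{definition}
Let $U$ be a good flow space, let $C\in\Rb$, and let $\Pi$ be a finite set of points in distinct $\Gamma$-orbits, all in the limit set of the action on $\Lambda_U$. Put $H_p(C):=\{z\in U:\Bc_p(z)>C\}$. The pair $(\Pi,C)$ gives a \emph{thick-thin decomposition} of $U$ if
\begin{itemize}
\item[(I)] distinct members of $\{\gamma\overline{H_p(C)}:\gamma\in\Gamma,\ p\in\Pi\}$ are disjoint, and each compact subset of $U$ meets only finitely many members;
\item[(II)] $\Gamma$ acts cocompactly on $U^{\rm thick}:=U\setminus\bigcup_{\gamma\in\Gamma,\,p\in\Pi}\gamma H_p(C)$.
\end{itemize}
\end{definition}

A cocompact action on $U$ is the case $\Pi=\emptyset$. Given $(\Pi,C)$, we write
\[\epsilon:=e^{-2C},\qquad\Oc:=\{\pm\gamma\cdot\hat p:\gamma\in\Gamma,\ p\in\Pi\},\qquad H(\zeta):=\{z\in U:h(\zeta,z)<\epsilon\}~.\]
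Then $\gamma H_p(C)=H(\gamma\cdot\hat p)$, so the horoballs above are the sets $H(\zeta)$ with $\zeta\in\Oc$.

\subsection{From transverse groups to good flow spaces}\label{sec: forward}

An irreducible group fixes no flag, so the following gives the forward directions of Theorem~\ref{thm: main}.

\begin{theorem}\label{thm: forward}
Let $\Gamma$ be projective transverse, and suppose that $\Lambda:=\Lambda_\Gamma$ has at least two points. Then $U:=\WH(\Lambda)$ is a good flow space, and the following hold.
\begin{enumerate}
\item If $\Gamma$ fixes no point of $\Lambda$, then $\Gamma\times\Rb\times\Zb_2$ is topologically transitive on $U$.
\item If $\Gamma$ is relatively projective Anosov, then $U$ has a thick-thin decomposition.
\item If $\Gamma$ is projective Anosov, then $\Gamma$ acts cocompactly on $U$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of the first assertion and of (1)]
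To see that $U$ is a good flow space, only proper discontinuity needs an argument. Let $z_n\to z$ in $U$, and let $(\gamma_n)$ have repelling flag $b$. One of $z^+,z^-$ differs from $b$, so $\norm{\gamma_nz_n}\to\infty$ by Lemma~\ref{lem: dynamics}, as required.

For (1), let $(x,y),(x',y')\in\Lambda^{(2)}$. Choose a sequence $(f_n)$ in $\Gamma$ with attracting flag $x'$, and call its repelling flag $c$. Choose $(g_n)$ with repelling flag $y$, and call its attracting flag $c'$. Pick $\gamma\in\Gamma$ with $\gamma c'\ne c$, and put $\gamma_n:=f_n\gamma g_n$. By Lemma~\ref{lem: dynamics}, $\gamma_nx\to x'$ and $\gamma_n^{-1}y'\to y$. So the pairs $(x,\gamma_n^{-1}y')$ tend to $(x,y)$, while their images under $\gamma_n$ tend to $(x',y')$.
\end{proof}

For the rest of this subsection, $\Gamma$ is relatively projective Anosov. Consider the closed sets
\begin{align*}
D&:=\{z\in U:\norm{\gamma z}\geqslant\norm z\text{ for all }\gamma\in\Gamma\}~,\\
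E&:=\{x\in\Lambda:\norm{\gamma\cdot\hat x}\geqslant1\text{ for all }\gamma\in\Gamma\}~.
\end{align*}
By proper discontinuity, $\norm\cdot$ attains its minimum on each orbit, so $\Gamma D=U$. By Lemma~\ref{lem: conical}, no point of $E$ is conical. Thus $E$ consists of bounded parabolic points, and it is empty if $\Gamma$ is projective Anosov. Let $\Pi\subset E$ contain one point from each $\Gamma$-orbit that meets $E$. Parts (2) and (3) of Theorem~\ref{thm: forward} now follow from two lemmas.

\begin{lemma}\label{lem: disjoint}
The set $E$ is finite, and $(\Pi,C)$ satisfies \textup{(I)} for all large $C$.
\end{lemma}

\begin{lemma}\label{lem: cocompact}
The pair $(\Pi,C)$ satisfies \textup{(II)} for all $C$.
\end{lemma}

Both rest on the following observations. Let $p\in E$. An element $g\in\Stab_\Gamma(p)$ multiplies $\hat p$ by a scalar $s$, and the definition of $E$ gives $\abs s\geqslant1$ and $\abs{s^{-1}}\geqslant1$. Hence
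\begin{equation}\label{eq: stabilizer}
g\cdot\hat p=\pm\hat p\qquad\text{for all }g\in\Stab_\Gamma(p)~.
\end{equation}
Fix a compact set $K_p\subset\Lambda\setminus\{p\}$ that meets every $\Stab_\Gamma(p)$-orbit in $\Lambda\setminus\{p\}$. The continuous function $(y,x)\mapsto\max\{\ip{\hat y}{\hat p},\ip{\hat y}{\hat x}\}$ is positive on $\Lambda\times K_p$, since $y$ cannot equal both $p$ and $x$. If $\delta_p>0$ is its minimum, then
\begin{equation}\label{eq: cusp}
\delta_p\norm\theta\leqslant\max\{\ip\theta{\hat p},\ip\theta{\hat x}\}\qquad\text{whenever }[\theta]\in\Lambda\text{ and }x\in K_p~.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem: disjoint}]
We may assume $E\neq\emptyset$. Let $p,q\in E$ and $\gamma\in\Gamma$ with $\gamma q\ne p$, and put $\zeta':=\gamma\cdot\hat q$. Choose $g\in\Stab_\Gamma(p)$ with $x:=g\gamma q\in K_p$. As $q\in E$, we have $\norm{g\cdot\zeta'}\geqslant1$. Applying \eqref{eq: cusp} to $g\cdot\theta$ and using \eqref{eq: stabilizer} therefore gives
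\[\delta_p\norm{g\cdot\theta}\leqslant\max\{\ip\theta{\hat p},\ip\theta{\zeta'}\}\qquad\text{whenever }[\theta]\in\Lambda~.\]
Take first $\theta=\zeta'$, and then the two components of any $z\in U$, recalling that $\norm{gz}\geqslant1$. We obtain
\[\ip{\hat p}{\zeta'}\geqslant\delta_p\qquad\text{and}\qquad\max\{m(\hat p,z),m(\zeta',z)\}\geqslant\delta_p~.\]
The first inequality with $\gamma=\mathrm{id}$ shows that $p$ is isolated in $E$. Since $E$ is compact, it is finite.

Let $\delta:=\min_{p\in E}\delta_p$. If $\zeta,\zeta'\in\Oc$ and $\zeta'\ne\pm\zeta$, then $[\zeta]\ne[\zeta']$ by \eqref{eq: stabilizer}. So by $\Gamma$-invariance,
\[\ip\zeta{\zeta'}\geqslant\delta\qquad\text{and}\qquad\max\{m(\zeta,z),m(\zeta',z)\}\geqslant\delta\quad\text{for all }z\in U~.\]
Since $m(\zeta,\cdot)\leqslant2\epsilon$ on $\overline{H(\zeta)}$, the second inequality makes the closed horoballs disjoint once $2\epsilon<\delta$.

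By the first inequality, bounded subsets of $\Oc$ are finite: an accumulation point $\theta$ would satisfy both $\theta^2=0$ and $\ip\theta\theta\geqslant\delta$. Now let $Q\subset U$ be compact. On $\Lambda\times Q$, the function $m(\hat y,z)$ is positive, hence at least some $c>0$. If $\overline{H(\zeta)}$ meets $Q$, then $c\norm\zeta\leqslant2\epsilon$, which holds for only finitely many $\zeta\in\Oc$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem: cocompact}]
Since $\Gamma D=U$, it suffices to show that the closed set $D\cap U^{\rm thick}$ is bounded. Suppose that it contains points $z_n=(\xi_n,\eta_n)$ with $\norm{z_n}\to\infty$. Pass to a subsequence along which $(\xi_n,\eta_n)/\norm{z_n}$ converges. The two components of the limit have pairing $\lim\norm{z_n}^{-2}=0$. So the limit is $(s\hat p,s'\hat p)$ for some $p\in\Lambda$, with $\max\{\abs s,\abs{s'}\}=1$. Therefore
\[\norm{\gamma\cdot\hat p}=\lim_{n\to\infty}\frac{\norm{\gamma z_n}}{\norm{z_n}}\geqslant1\quad\text{for all }\gamma\in\Gamma~,\qquad m_n:=m(\hat p,z_n)=o(\norm{z_n})~.\]
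In particular $p\in E$, so a multiple of $\hat p$ lies in $\Oc$. We show that $h(\hat p,z_n)\to0$ along a subsequence, which contradicts $z_n\in U^{\rm thick}$.

Negating $z_n$ if necessary, assume that $m_n=\ip{\hat p}{\xi_n}$. This number is positive, so $z_n^+\ne p$. Choose $g_n\in\Stab_\Gamma(p)$ with $x_n:=g_nz_n^+\in K_p$, and write $g_nz_n=(\xi_n',\eta_n')$. By \eqref{eq: stabilizer},
\[\ip{\hat p}{\eta_n'}\leqslant\ip{\hat p}{\xi_n'}=m_n\leqslant\norm{\xi'_n}~,\qquad\text{and so}\qquad\ip{\eta_n'}{\hat x_n}=\norm{\xi_n'}^{-1}\leqslant m_n^{-1}~.\]
Thus \eqref{eq: cusp}, with $x=x_n$, gives
\begin{equation}\label{eq: bounds}
\delta_p\norm{\xi_n'}\leqslant m_n\qquad\text{and}\qquad\delta_p\norm{\eta_n'}\leqslant\max\{m_n,m_n^{-1}\}~.
\end{equation}
Since $z_n\in D$, we get $\delta_p\norm{z_n}\leqslant\max\{m_n,m_n^{-1}\}$. As $m_n=o(\norm{z_n})$, this forces $m_n\to0$.

By \eqref{eq: bounds}, the points $w_n:=(m_n^{-1}\xi_n',m_n\eta_n')\in U$ are now bounded, so a subsequence converges to some $w\in U$. We have $w^-=p$, because $\ip{\hat p}{m_n\eta_n'}\leqslant m_n^2\to0$. Since $w_n$ lies on the flow line of $g_nz_n$, Lemma~\ref{lem: horofunction}(2) gives
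\[\kappa(\hat p,g_nz_n)=\kappa(\hat p,w_n)\to\kappa(\hat p,w)=0~.\]
The other two quantities $\alpha,\beta$ in \eqref{eq: formula} are at most $m_n$ in absolute value. Hence $h(\hat p,z_n)=h(\hat p,g_nz_n)\to0$.
\end{proof}

\subsection{From good flow spaces to transverse groups}\label{sec: backward}

The remaining assertions of Theorem~\ref{thm: main} are contained in the following.

\begin{theorem}\label{thm: backward}
Let $\Gamma$ be irreducible and let $U$ be a good flow space for $\Gamma$.
\begin{enumerate}
\item If $\Gamma\times\Rb\times\Zb_2$ is topologically transitive on $U$, then $\Gamma$ is projective transverse and $\Lambda_U=\Lambda_\Gamma$.
\item If $(\Pi,C)$ gives a thick-thin decomposition of $U$, then $\Gamma$ is projective transverse and $\Lambda_U=\Lambda_\Gamma$. The points of $\Gamma\Pi$ are bounded parabolic, and all other points of $\Lambda_\Gamma$ are conical.
\end{enumerate}
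\end{theorem}

We use two lemmas. The first involves no flow space.

\begin{lemma}\label{lem: divergent}
If $\Gamma$ is irreducible and preserves a non-empty, closed, transverse set $\Lambda$, then $\Gamma$ is projective transverse and $\Lambda_\Gamma\subset\Lambda$.
\end{lemma}

\begin{proof}
Let $(\gamma_n)$, $S$, and $T$ be as in \eqref{eq: limits}. Since $\Lambda$ is spanning, $\phi_yT\ne0$ for some $y\in\Lambda$. Pass to a subsequence so that $\gamma_ny\to a\in\Lambda$; then $[\phi_a]=[\phi_yT]$. Let $x\in\Lambda$ with $Sv_x\ne0$, and let $x'\in\Lambda$ be an accumulation point of $(\gamma_nx)$. Then $[v_{x'}]=[Sv_x]$, so $TS=0$ gives $\phi_a(v_{x'})=0$, and hence $x'=a$. As the vectors $v_x$ span $V$, we conclude that $\im S=\Rb v_a$. Thus $\Gamma$ is projective divergent. Then $T$ also has rank one, so $\ker T=\ker\phi_a$, and the attracting flag of $(\gamma_n)$ is $a\in\Lambda$.
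\end{proof}

The second does not require $\Lambda_U$ to be closed.

\begin{lemma}\label{lem: return}
Let $(\Pi,C)$ give a thick-thin decomposition of a good flow space $U$.
\begin{enumerate}
\item If $\zeta,\zeta'\in\Oc$ and $\overline{H(\zeta)}$ meets $\overline{H(\zeta')}$, then $\zeta'=\pm\zeta$.
\item If $z=(\xi,\eta)\in U$ and $z^+\notin\Gamma\Pi$, then there are $t_n\to+\infty$ and $\gamma_n\in\Gamma$ such that $\gamma_n\varphi^{t_n}z$ converges in $U$. In particular, $\gamma_n\cdot\xi\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem: horofunction}(3), $\overline{H(\zeta)}$ contains a forward ray of a flow line in $U$ exactly when that line ends at $[\zeta]$. It then meets the line in the ray $\{h(\zeta,\cdot)\leqslant\epsilon\}$. So $\overline{H(\zeta)}$ determines first $[\zeta]$ and then $\norm\zeta$, and (1) follows from (I).

In (2), no forward ray of the flow line of $z$ lies in a single horoball. Rays are connected and the horoballs are open and disjoint, so $\varphi^{t_n}z\in U^{\rm thick}$ for some $t_n\to+\infty$. Now apply (II). The last claim holds because $e^{2t_n}\gamma_n\cdot\xi$ converges.
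\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: backward}]
In both cases $\Lambda:=\Lambda_U$ is closed, see Proposition~\ref{prop: closed}. By Lemma~\ref{lem: divergent}, $\Gamma$ is projective transverse and $\Lambda_\Gamma\subset\Lambda$.

(1). Suppose that $\Lambda\setminus\Lambda_\Gamma$ is non-empty. Being invariant, it has at least two points. Let $W\subset\Lambda$ be an open set with at least two points whose closure misses $\Lambda_\Gamma$. Then $F:=\{\gamma\in\Gamma:\gamma W\cap W\ne\emptyset\}$ is finite by Lemma~\ref{lem: dynamics}. For any $g\in\Gamma$, transitivity on $\Lambda^{(2)}$ provides $\gamma\in\Gamma$ taking some pair in $W\times W$ into $W\times gW$. Then $\gamma\in F$ and $g^{-1}\gamma\in F$. So $\Gamma\subset FF^{-1}$ is finite, a contradiction.

(2). {\bf Step 1: conical points.} Let $x\in\Lambda\setminus\Gamma\Pi$, and choose $z\in U$ with $z^+=x$. By Lemma~\ref{lem: return}(2), we have $\gamma_n\varphi^{t_n}z\to w\in U$ and $\gamma_n\cdot\hat x\to0$. So $(\gamma_n)$ is escaping, and we may assume that it has an attracting flag $a$ and a repelling flag $b$. Lemma~\ref{lem: dynamics} forces $b=x$, and then gives $a=\lim\gamma_nz^-=w^-$. Since $\gamma_nx\to w^+\ne a$, the point $x$ lies in $\Lambda_\Gamma$ and is conical.

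We also have $\Pi\subset\Lambda_\Gamma$. Indeed, if $\#\Lambda\geqslant3$, then $\Lambda_\Gamma$ is the limit set of the action on $\Lambda$; if $\#\Lambda=2$, use $\#\Lambda_\Gamma\geqslant2$. Thus $\Lambda=\Lambda_\Gamma$.

{\bf Step 2: parabolic points.} Let $p\in\Pi$ and $P:=\Stab_\Gamma(p)$. For $g\in P$, any flow line ending at $p$ eventually lies in both $H(\hat p)$ and $H(g\cdot\hat p)$. So $g\cdot\hat p=\pm\hat p$ by Lemma~\ref{lem: return}(1). If $g$ fixes another point $q\in\Lambda$, then $g\cdot\hat q=\pm\hat q$ by invariance of the pairing. Hence $g$ preserves $\{z,\opp z\}$ for any $z$ with endpoints $p$ and $q$, so $g$ has finite order by proper discontinuity.

The set $\Sigma:=\{z\in U:z^+=p,\ h(\hat p,z)=\epsilon\}$ is closed and $P$-invariant. It lies in $\overline{H(\hat p)}\setminus H(\hat p)$, hence in $U^{\rm thick}$. Let $Q\subset U$ be compact with $U^{\rm thick}\subset\Gamma Q$. By (I), only finitely many translates of $\overline{H(\hat p)}$ meet $Q$, say those by $g_1,\dots,g_k$. If $z\in\Sigma$ and $\gamma z\in Q$, then $g_i^{-1}\gamma\in P$ for some $i$, by Lemma~\ref{lem: return}(1). So the compact set $\Sigma\cap\bigcup_ig_i^{-1}Q$ meets every $P$-orbit in $\Sigma$. By Lemma~\ref{lem: horofunction}(3), the equivariant map $z\mapsto z^-$ sends $\Sigma$ onto $\Lambda\setminus\{p\}$. Therefore $P$ acts cocompactly on $\Lambda\setminus\{p\}$.

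Finally, $P$ is infinite. If $\#\Lambda=2$, it has index at most two in $\Gamma$. Otherwise the limit point $p$ is not isolated, so the space $\Lambda\setminus\{p\}$ on which $P$ acts cocompactly is not compact.
\end{proof}

\section{Closedness of the endpoint set}\label{sec: closed}

The fact that $U$ is closed does not by itself prevent $\Lambda_U$ from accumulating at a flag transverse to none of its points. We now exclude this. The argument uses Lemma~\ref{lem: return} but not Theorem~\ref{thm: backward}.

\begin{proposition}\label{prop: closed}
Under either hypothesis of Theorem~\ref{thm: backward}, $\Lambda:=\Lambda_U$ is closed.
\end{proposition}

We need two classical facts. Let $G\subset\GL(V)$ be the preimage of $\Gamma$, and let $G_0$ be its identity component in the Zariski topology. First, $G_0$ is normal, of finite index, and Zariski irreducible. In particular, its orbits in $\Fl$ are Zariski irreducible, and a product of two non-zero regular functions on $G_0^3$ is non-zero. Second, by Clifford's theorem \cite{Clifford}, an irreducible representation restricts to a semisimple representation of any normal subgroup. So the linear span $\Ac\subset\End(V)$ of $G_0$ is a semisimple algebra, and each two-sided ideal of $\Ac$ is generated by a unique central idempotent.

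\begin{proof}[Proof of Proposition~\ref{prop: closed}]
Suppose that $x_n\in\Lambda$ and $\hat x_n\to\hat x$, where $x$ is transverse to some $y\in\Lambda$. Then the points $(\hat x_n,\hat y/\tr(\hat x_n\hat y))\in U$ converge in $\UT$, hence in $U$. This shows that
\begin{equation}\label{eq: closure}
\Lambda=\{x\in\overline\Lambda:x\text{ is transverse to some point of }\Lambda\}~.
\end{equation}
If $d=1$, distinct flags are always transverse, and we are done. So assume that $d\geqslant2$ and that $\Lambda$ is infinite.

It suffices to find a spanning, Zariski irreducible subset $X\subset\Lambda$. Indeed, for any flag $x$, the conditions $\phi_x(v_y)\ne0$ and $\phi_y(v_x)\ne0$ on $y$ then define non-empty Zariski open subsets of $X$. These intersect, and \eqref{eq: closure} applies. If $G_0$ acts irreducibly on $V$, any $G_0$-orbit in $\Lambda$ will do. In general we treat the two hypotheses separately.

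{\bf Case 1: the action is topologically transitive.} Let $\Lambda_1,\dots,\Lambda_k$ be the Zariski irreducible components of $\Lambda$, with $\Lambda_1$ infinite. The sets $W_i:=\Lambda\setminus\bigcup_{j\ne i}\Lambda_j$ are open, disjoint, and permuted by $\Gamma$, and $W_i$ is Zariski dense in $\Lambda_i$. In particular $W_1$ is infinite. If $k\geqslant2$, no element of $\Gamma$ takes a pair in $W_1\times W_1$ into $W_1\times W_2$, contrary to transitivity. So we can take $X=\Lambda$.

{\bf Case 2: there is a thick-thin decomposition.} We find a flag $b$ in the closure of every $G_0$-orbit in $\Lambda$. Since $\Gamma$ permutes these orbits, each of their closures then contains the spanning set $\Gamma b$, and any one of the orbits can serve as $X$.

First, $G_0$ fixes no point of $\Lambda$. Otherwise its fixed set, being $\Gamma$-invariant, would contain three distinct points $x_1,x_2,x_3$. Each element of $G_0$ would multiply $\hat x_1,\hat x_2,\hat x_3$ by scalars whose pairwise products are $1$, hence by $\pm1$. So $G_0$ would preserve some $\{z,\opp z\}\subset U$, contradicting proper discontinuity. By transversality, it follows that for every $y\in\Lambda$, the functional
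\[f_y(\theta):=\tr(\hat y\theta)=\phi_y(\theta v_y)\]
is non-zero on $\Ac$. Therefore
\[I:=\{\theta\in\Ac:f_y(g\theta g')=0\text{ for all }y\in\Lambda\text{ and }g,g'\in G_0\}\]
is a proper two-sided ideal. It is normalized by $G$, so its central idempotent commutes with $G$, and hence vanishes by irreducibility. Thus $I=0$.

By \eqref{eq: closure}, $\Lambda$ is locally compact. The countable set $\Gamma\Pi$ contains no isolated point of $\Lambda$ (Section~\ref{sec: convergence}), so Baire's theorem gives $\Lambda\ne\Gamma\Pi$. By Lemma~\ref{lem: return}(2), there are $x_0\in\Lambda$ and $\gamma_n\in\Gamma$ with $\gamma_n\cdot\hat x_0\to0$. Since $f_{x_0}(\theta)=\tr((\gamma_n\cdot\hat x_0)(\gamma_n\cdot\theta))$, the norm $\rho_n$ of the operator $\theta\mapsto\gamma_n\cdot\theta$ on $\Ac$ tends to infinity. Along a subsequence, these operators divided by $\rho_n$ converge to a non-zero linear map $\Phi:\Ac\to\Ac$.

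As $I=0$, there is $y\in\Lambda$ for which the regular function
\[R(g,g',k):=f_y(g^{-1}\Phi(k)g')\]
on $G_0^3$ is non-zero. Choose $(g,g',k)$ with $R(g,g',k)R(g',g,k^{-1})\ne0$, and put
\[k_n:=\gamma_nk\gamma_n^{-1}\in G_0~,\quad S:=\Phi(k)~,\quad T:=\Phi(k^{-1})~,\quad y_1:=g'y~,\quad y_2:=gy~.\]
Then $k_n/\rho_n\to S$, $k_n^{-1}/\rho_n\to T$, $ST=0$, and $\phi_{y_2}(Sv_{y_1})\phi_{y_1}(Tv_{y_2})\ne0$. So $k_ny_1$ converges to $a:=([Sv_{y_1}],[\phi_{y_1}T])$, which is transverse to $y_2$ and hence lies in $\Lambda$.

Every $x\in\Lambda\setminus\{a\}$ is therefore transverse to $a$, that is, $\phi_x(Sv_{y_1})\phi_{y_1}(Tv_x)\ne0$. So $k_n^{-1}x$ converges to $([Tv_x],[\phi_xS])$, which is transverse to $y_1$ and hence lies in $\Lambda$. Since $ST=0$, no two of these limits are transverse, so they all equal one flag $b$. Every $G_0$-orbit in $\Lambda$ contains a point other than $a$, and thus has $b$ in its closure.
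\end{proof}

\end{document}
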